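\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\be}{{\bf e}}
\newcommand{\re}{\operatorname{Re}}
\def\E{{\mathcal E}}
\def\P{{\mathcal P}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}

\begin{document}
\title[Spin numbers and exponents]{Spin numbers and the exponents of surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the conjecture of Mu\~noz-Ech\'aniz which expresses the spin number of an isolated hypersurface singularity in $\CC^3$ in terms of its exponents.
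\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a compact oriented smooth $4$-manifold and let $S_1,\dots,S_n\subset X$ be embedded spheres of self-intersection number $-2$. The Dehn twist along $S_i$ acts on $H_2(X,\RR)$ as a reflection. Suppose that the product of these $n$ reflections is the identity. One may then ask whether the product of the Dehn twists is smoothly isotopic to the identity. To study this question, H.~Konno, J.~Lin, A.~Mukherjee and J.~Mu\~noz-Ech\'aniz \cite{KLMM} introduced the {\em spin number} of the configuration. It depends only on the homology classes of the spheres, and it is an element of the group
\[
\pi_1({\rm SO}(b))=\left\{\begin{array}{cl} 0 & \mbox{if } b<2,\\ \ZZ & \mbox{if } b=2,\\ \ZZ/2 & \mbox{if } b>2,\end{array}\right.
\]
where $b$ is the positive index of the intersection form. Using Seiberg--Witten theory, they obtained the following obstruction (cf.\ \cite[Theorem~1.7]{ME}).

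\begin{theorem}[Konno--Lin--Mukherjee--Mu\~noz-Ech\'aniz]
Let $X$ be closed and simply connected, and let $\mathfrak{s}$ be a spin$^c$ structure of formal dimension zero with odd Seiberg--Witten invariant. Assume that $c_1(\mathfrak{s})\cdot S_i=0$ for all $i$ and that $c_1(\mathfrak{s})$ and the signature of $X$ are divisible by $32$. If the spin number is odd, then the product of the Dehn twists is not smoothly isotopic to the identity.
\end{theorem}

Configurations of this kind arise in singularity theory. Let $f:(\CC^3,0)\to(\CC,0)$ have an isolated singularity, with Milnor fibre $M$ and Milnor number $\mu$. The monodromy of $f$ is the product of the Dehn twists along a distinguished basis of $\mu$ vanishing cycles. If it has finite order $d$ on $H_2(M,\RR)$, then the basis repeated $d$ times has a spin number, which is denoted by $\Delta(f)$. It was found in \cite{KLMM} that $\Delta(f)=-1$ for the exceptional unimodal singularities.

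On the other hand, the mixed Hodge structure on $H^2(M,\CC)$ defines the {\em exponents} $0<q_1\le\dots\le q_\mu<3$ of $f$ \cite{St}. The spectral values of \cite{ME} are the numbers $q_j-1$. The two invariants are related as follows \cite[Theorem~1.4 and Corollary~1.5]{ME}.

\begin{theorem}[Mu\~noz-Ech\'aniz]\label{thm:ME}
If $f$ is weighted homogeneous, then
\begin{equation}\label{eq:conj}
\Delta(f)=d\sum_{q_j<1}(q_j-1).
\end{equation}
\end{theorem}

Here the right hand side is an integer, which is read in $\pi_1({\rm SO}(b))$. The following is \cite[Conjecture~1.6]{ME}.

\begin{conjecture*}[Mu\~noz-Ech\'aniz]
Formula \eqref{eq:conj} holds for every isolated hypersurface singularity in $\CC^3$ whose monodromy has finite order $d$ on $H_2(M,\RR)$.
\end{conjecture*}

We prove this conjecture in Theorem~\ref{thm:main}, including the equality of integers for $b=2$. It is a consequence of Theorem~\ref{thm:lift}, which needs no assumption on the monodromy. The vanishing cycles lift the monodromy to a central extension of the orthogonal group, and that theorem computes the lift from the exponents. As an application we obtain exotic diffeomorphisms from singularities which are not $\mu$-constant deformations of weighted homogeneous ones (Theorem~\ref{thm:examples}).

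The idea of following a frame of holomorphic $2$-forms along a Morsification is taken from \cite{ME}. There the forms live on a weighted projective compactification of $M$, and the $\CC^*$-action tells how they turn. For a general $f$ we embed $M$ in a surface of high degree in $\PP^3$. Such a surface has too many holomorphic $2$-forms. We select the right ones by real linear conditions on their periods outside $M$, and we replace the $\CC^*$-action by the nilpotent orbit theorem. The number $\sum_{q_j<1}(1-q_j)$ is the {\em spectral genus} of D.~Eriksson and G.~Freixas i Montplet \cite{EF}, who met it in the asymptotics of analytic torsion.

\section{Basic properties of spin numbers}

Let $V$ be a finite dimensional real vector space with a non-degenerate symmetric bilinear form of positive index $b$.

\begin{definition}
A {\em frame} of $V$ is a basis $e=(e_1,\dots,e_b)$ of a maximal positive definite subspace of $V$. An {\em orientation} is the choice of a connected component $\E$ of the space of frames.
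\end{definition}

The group ${\rm O}(V)$ acts on the frames from the left and ${\rm GL}_b(\RR)$ acts from the right. The frames form a principal ${\rm GL}_b(\RR)$-bundle over the contractible space of maximal positive definite subspaces. Hence $\pi_1(\E)\cong\pi_1({\rm SO}(b))$.

For $\varphi=(\varphi_1,\dots,\varphi_r)\in\RR^r$ with $2r\le b$, let $D(\varphi)\in{\rm SO}(b)$ be the matrix such that $e\,D(\varphi)$ is obtained from $e$ by the substitutions
\begin{align*}
e_{2j-1}&\mapsto \cos(2\pi\varphi_j)\,e_{2j-1}+\sin(2\pi\varphi_j)\,e_{2j},\\
e_{2j}&\mapsto-\sin(2\pi\varphi_j)\,e_{2j-1}+\cos(2\pi\varphi_j)\,e_{2j},\qquad j=1,\dots,r.
\end{align*}
We identify $\pi_1(\E)$ with $0$, $\ZZ$ or $\ZZ/2$ in the usual way: for $\varphi\in\ZZ^r$ and $e\in\E$, the loop $e\,D(x\varphi)$, $0\le x\le1$, has the class $\varphi_1+\dots+\varphi_r$.

\begin{definition}
Let $g\in{\rm O}(V)$ preserve $\E$. A {\em lift} of $g$ is a homeomorphism $\hat g$ of the universal covering $\widetilde\E$ of $\E$ which covers $g$. A path $\gamma$ in $\E$ from $e$ to $ge$ {\em represents} $\hat g$ if $\hat g$ maps the initial point of a lifting of $\gamma$ to its end point.
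\end{definition}

Since the left and right actions commute, $g$ acts trivially on $\pi_1(\E)$. Therefore the lifts commute with the deck transformations, and every path from $e$ to $ge$ represents exactly one lift. We shall use two rules.
\begin{itemize}
\item[(R1)] If $\gamma_\tau$ is a continuous family of paths with $\gamma_\tau(1)=g\gamma_\tau(0)$, then all $\gamma_\tau$ represent the same lift of $g$.
\item[(R2)] If $\gamma$ and $\gamma'$ start at the same frame and represent $\hat g$ and $\hat g'$, then $\gamma$ followed by $g\gamma'$ represents $\hat g\hat g'$.
\end{itemize}

For $s\in V$ with $s\cdot s=-2$, let $R_s(v):=v+(v\cdot s)s$. The maps $v\mapsto v+\frac{\tau}{2}(v\cdot s)s$, $0\le\tau\le1$, do not decrease $v\cdot v$. So they retract $\E$ onto the space $\E_s$ of frames in $\E$ orthogonal to $s$, and the preimage of $\E_s$ in $\widetilde\E$ is connected. Thus $R_s$ has a unique lift $\hat R_s$ which fixes this preimage pointwise. If $\gamma$ is a path from $e$ to $\E_s$, then $\gamma$ followed by the reverse of $R_s\gamma$ represents $\hat R_s$. Concatenating such paths gives the loop of \cite[Definition~2.3]{KLMM} and \cite[Definition~2.1]{ME}, so their definition reads as follows.

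\begin{definition}[\cite{KLMM}]
Let $s_1,\dots,s_n\in V$ be vectors of square $-2$ such that $R_{s_n}\cdots R_{s_1}=1$. Their {\em spin number} is the deck transformation
\[
\hat R_{s_n}\cdots\hat R_{s_1}\in\pi_1(\E).
\]
\end{definition}

A change of the orientation changes its sign, which matters only for $b=2$.

We next explain how to get frames of $V$ from a larger space. Let $H$ be another real vector space with a non-degenerate symmetric bilinear form, of positive index $b^+(H)$. Let $L\subset H$ be a subspace, put $L_0:=L\cap L^\perp$, and suppose that $V=L/L_0$. Choose an orthogonal decomposition
\[
L^\perp=L_0\oplus W_+\oplus W_-
\]
with $W_+$ positive definite and $W_-$ negative definite, and set $W:=L_0\oplus W_+$. A count of dimensions shows that $W^\perp=L\oplus W_-$. Let $p:W^\perp\to V$ be the projection with kernel $L_0\oplus W_-$.

\begin{lemma}\label{lem:linear}
{\rm (i)} One has $b^+(H)=b+\dim W$.

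{\rm (ii)} The map $p$ sends a basis of a $b$-dimensional positive definite subspace of $W^\perp$ to a frame of $V$.

{\rm (iii)} The map $p$ commutes with every isometry of $H$ which is the identity on $L^\perp$.

{\rm (iv)} Let $H'\subset H$ be a non-degenerate subspace containing $W$, and let $\Pi$ be a maximal positive definite subspace of $H'$. Then the map $\Pi\to W^*$ given by the bilinear form is surjective.
\end{lemma}

\begin{proof}
The space $L_0$ is isotropic and $L_0^\perp/L_0=V\oplus W_+\oplus W_-$. This gives (i). Statement (ii) follows from the inequality $p(v)\cdot p(v)\ge v\cdot v$. An isometry as in (iii) preserves $L$ and fixes $L_0\oplus W_-$, which proves (iii). Finally, the orthogonal complement of $\Pi$ in $H'$ is negative definite and $W$ is positive semidefinite. So no non-zero vector of $W$ is orthogonal to $\Pi$.
\end{proof}

\section{Frames of holomorphic 2-forms}

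From now on $f:(\CC^3,0)\to(\CC,0)$ is a germ with an isolated singularity and $V$ is the quotient of $H_2(M,\RR)$ by the radical of the intersection form. We write $\be[x]:=e^{2\pi ix}$ and let $r$ be the number of exponents smaller than $1$.

After a change of coordinates we may assume that $f$ is a polynomial of some degree $k\ge5$ and that the origin is the only singular point of the closure of $\{f=0\}$ in $\PP^3$ (see \cite{B,Sk}). For $\lambda=(t,\eta)\in\CC\times\CC^3$, let $X_\lambda\subset\PP^3$ be the closure of
\[
f_\eta(x)=t,\qquad f_\eta:=f+\eta_1x_1+\eta_2x_2+\eta_3x_3 .
\]
Fix a Milnor ball for $f$ and a small ball $B\subset\CC^4$ around $0$, which we shrink when necessary. The parts of the surfaces $X_\lambda$ outside the open Milnor ball are smooth and form a trivial fibre bundle over $B$. Let $B^*\subset B$ be the set of those $\lambda$ for which $X_\lambda$ is smooth.

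Choose a base point $\lambda_0\in B^*$ and let $M$ be the part of $X:=X_{\lambda_0}$ in the Milnor ball. We identify $H^2(X,\RR)$ with $H_2(X,\RR)$. Let $H$ be the orthogonal complement of the hyperplane class and let $L\subset H$ be the image of $H_2(M,\RR)$. Then $V=L/L_0$, and we choose $W$ and $p$ as in Lemma~\ref{lem:linear}.

A class $w\in L^\perp$ has image zero in $H_2(M,\partial M;\RR)\cong H_2(M,\RR)^*$. It is therefore represented by a cycle outside the open Milnor ball. Using the trivialization, we extend this cycle to a continuous family of cycles $w_\lambda\subset X_\lambda$, $\lambda\in B$. We do this for a basis of $L^\perp$ and extend linearly. In particular, $\pi_1(B^*)$ acts trivially on $L^\perp$.

Let $\P$ be the space of polynomials in $x_1,x_2,x_3$ of degree at most $k-4$, and put $m:=\dim_\CC\P$. For $P\in\P$, the residue
\[
\omega_\lambda(P):={\rm Res}\,\frac{P\,dx_1\wedge dx_2\wedge dx_3}{f_\eta-t}
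\]
is a section of the dualizing sheaf of $X_\lambda$. For every $\lambda\in B$, this identifies $\P$ with the space of all such sections. For $\lambda\in B^*$, the classes of the forms $\re\omega_\lambda(P)$ fill a maximal positive definite subspace of the primitive cohomology. So $b^+(H)=2m$.

\begin{definition}
For $\lambda\in B$, define an $\RR$-linear map $\varepsilon_\lambda:\P\to W^*$ by
\[
\varepsilon_\lambda(P)(w):=\re\int_{w_\lambda}\omega_\lambda(P).
\]
\end{definition}

The cycles $w_\lambda$ stay away from the singular points. Hence $\varepsilon_\lambda$ is continuous on the whole of $B$.

We first consider the line $\eta=0$. Put $t=\be[z]$ with $z=x+iy$ and $y\gg0$. Parallel transport identifies the primitive cohomology of $X_{(t,0)}$ with $H$, and the class of $\omega_{(t,0)}(P)$ becomes a holomorphic function $\omega(P;z)$ with values in $H_\CC$. Let $T$ be the monodromy, that is, the parallel transport once counterclockwise around $t=0$. Then
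\[
\omega(P;z+1)=T^{-1}\omega(P;z).
\]
Let $T=T_sT_u$ be the Jordan decomposition and $N:=\log T_u$. We use the same letters for the induced operators on $V$. The isometries $T_s$ and $e^{xN}$, $x\in\RR$, are the identity on $L^\perp$. There is an orthogonal decomposition $H=H_1\oplus H_{\ne1}$, where $H_1:=\ker(T_s-1)$, and one has $W\subset L^\perp\subset H_1$.

The next proposition collects known facts on the limit Hodge filtration in the form in which we need them.

\begin{proposition}\label{prop:limit}
There are a basis $P_1,\dots,P_m$ of $\P$, rational numbers $-1<\alpha_1\le\dots\le\alpha_m\le0$, linearly independent vectors $v_1,\dots,v_m\in H_\CC$ and a constant $c>0$ with the following properties.

{\rm (i)} One has $T_sv_j=\be[-\alpha_j]v_j$ and
\[
\omega(P_j;z)=\be[\alpha_jz]\,e^{-zN}\bigl(v_j+O(|t|^c)\bigr).
\]

{\rm (ii)} Let $F_\infty$ be the complex span of $v_1,\dots,v_m$. For $y\gg0$, the map $v\mapsto\re(e^{-zN}v)$ is an isomorphism of $F_\infty$ onto a maximal positive definite subspace of $H$.

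{\rm (iii)} One has $\alpha_j=q_j-1$ for $j\le r$ and $\alpha_j=0$ for $j>r$.

{\rm (iv)} For $j>r$ and $w\in W$, one has $\omega(P_j;z)\cdot w=v_j\cdot w+O(|t|)$.
\end{proposition}

\begin{proof}
For $-1<\alpha\le0$, let $H^\alpha\subset H_\CC$ be the eigenspace of $T_s$ for the eigenvalue $\be[-\alpha]$. We can write
\begin{equation}\label{eq:expansion}
\omega(P;z)=\sum_\alpha\be[\alpha z]\,e^{-zN}\psi_\alpha(P;t),
\end{equation}
where $\psi_\alpha(P;t)\in H^\alpha$ is a single-valued holomorphic function of $t\ne0$.

The total space $\X$ of the family $X_{(t,0)}$ is smooth, and the direct image of its relative dualizing sheaf is the trivial bundle with fibre $\P$. By \cite[Theorem~2.6]{Ko}, this direct image is the upper canonical extension of the Hodge bundle $F^2$. In other words, it is a subbundle of the extension of the cohomology bundle which is generated by the sections $\be[\alpha z]e^{-zN}v$ with $v\in H^\alpha$ and $-1<\alpha\le0$. So the functions $\psi_\alpha(P;t)$ are holomorphic at $t=0$, and the map $P\mapsto\sum_\alpha\psi_\alpha(P;0)$ is injective.

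Choose a basis of $\P$ in echelon form. This means that there are numbers $\alpha_j$ such that $\psi_\alpha(P_j;0)=0$ for $\alpha<\alpha_j$ and the vectors $v_j:=\psi_{\alpha_j}(P_j;0)$ are linearly independent. Since $\alpha+1>\alpha_j$ for all $\alpha$, Formula \eqref{eq:expansion} gives (i).

By (i), $F_\infty$ is the limit of the subspaces $e^{zN}H^{2,0}(X_{(t,0)})$ for $y\to\infty$. Hence it is the part $F^2$ of the limit Hodge filtration. By the nilpotent orbit theorem \cite[Theorem~4.9]{Sc}, the space $e^{-zN}F_\infty$ is the $(2,0)$-part of a polarized Hodge structure on $H$ for $y\gg0$. This proves (ii).

The restriction $H_{\ne1}\to H^2(M,\RR)_{\ne1}$ is an isomorphism of mixed Hodge structures which commutes with $T_s$ (see \cite{St,SS}). The multiplicity of an exponent $q\in(0,1)$ is the dimension of the part of $F^2H^2(M,\CC)$ on which $T_s$ acts by $\be[-q]$. This proves (iii).

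A vector $w\in W$ is orthogonal to $H^\alpha$ for $\alpha\ne0$ and satisfies $Nw=0$. So $\omega(P_j;z)\cdot w=\psi_0(P_j;t)\cdot w$, and (iv) follows.
\end{proof}

Let $\P^0$ be the complex span of $P_{r+1},\dots,P_m$. Let $v:\P\to F_\infty$ be the complex linear isomorphism with $v(P_j)=v_j$.

\begin{lemma}\label{lem:onto}
For $P\in\P^0$ and $w\in W$, one has $\varepsilon_0(P)(w)=\re v(P)\cdot w$. The map $\varepsilon_0:\P^0\to W^*$ is surjective, and its kernel has real dimension $b-2r$.
\end{lemma}

\begin{proof}
The formula follows from Proposition~\ref{prop:limit}~(iv) and the continuity of $\varepsilon_\lambda$. Fix $z$ with $y\gg0$. The maximal positive definite subspace of Proposition~\ref{prop:limit}~(ii) is the sum of its intersections with $H_1$ and $H_{\ne1}$. Therefore $\Pi:=\re(e^{-zN}v(\P^0))$ is a maximal positive definite subspace of $H_1$. Since $Nw=0$, we have
\[
\varepsilon_0(P)(w)=\re\bigl(e^{-zN}v(P)\bigr)\cdot w .
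\]
So the surjectivity follows from Lemma~\ref{lem:linear}~(iv). By Lemma~\ref{lem:linear}~(i), the kernel has dimension $2(m-r)-\dim W=b-2r$.
\end{proof}

Put $Q_{2j-1}:=P_j$ and $Q_{2j}:=iP_j$ for $j=1,\dots,r$, and let $Q_{2r+1},\dots,Q_b$ be a real basis of the kernel in Lemma~\ref{lem:onto}. Choose a real complement $G$ of this kernel in $\P^0$. We shrink $B$ so that $\varepsilon_\lambda|_G$ is an isomorphism for all $\lambda\in B$, and we set
\begin{equation}\label{eq:kappa}
\kappa_l(\lambda):=Q_l-(\varepsilon_\lambda|_G)^{-1}\varepsilon_\lambda(Q_l),\qquad l=1,\dots,b.
\end{equation}
These polynomials depend continuously on $\lambda\in B$. They are linearly independent over $\RR$ and lie in the kernel of $\varepsilon_\lambda$.

\begin{definition}
Let $\tilde\lambda$ be a point of the universal covering of $B^*$ lying over $\lambda$. Let $u_l(\tilde\lambda)\in H$ be the class of $\re\omega_\lambda(\kappa_l(\lambda))$, transported to the base point. The {\em Hodge frame} at $\tilde\lambda$ is
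\[
e(\tilde\lambda):=\bigl(p(u_1(\tilde\lambda)),\dots,p(u_b(\tilde\lambda))\bigr).
\]
\end{definition}

The vectors $u_l(\tilde\lambda)$ lie in $W^\perp$ and form a basis of a positive definite subspace. So $e(\tilde\lambda)$ is a frame by Lemma~\ref{lem:linear}~(ii). We orient $V$ by the Hodge frames. By Lemma~\ref{lem:linear}~(iii), along a loop in $B^*$ with monodromy $g$ the Hodge frame moves from $e$ to $g^{-1}e$. Hence each loop determines a lift of $g^{-1}$.

Choose a small circle $|t|=\delta$ and a generic $\eta_0$ with $|\eta_0|\ll\delta$. Then $f_{\eta_0}$ has $\mu$ non-degenerate critical points in the Milnor ball, with distinct critical values $t_1,\dots,t_\mu$ inside the circle. We move the base point to $(\delta,\eta_0)$. A distinguished system of paths gives simple loops $\ell_1,\dots,\ell_\mu$ and vanishing cycles $s_1,\dots,s_\mu\in V$. As in \cite{AGV,ME}, they are numbered so that the counterclockwise circle is homotopic to $\ell_\mu$ followed by $\ell_{\mu-1},\dots,\ell_1$. Then $T=R_{s_1}\cdots R_{s_\mu}$ on $V$.

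\begin{definition}
The {\em lifted Coxeter element} of $f$ is the lift $\hat C:=\hat R_{s_\mu}\cdots\hat R_{s_1}$ of $T^{-1}$.
\end{definition}

\begin{proposition}\label{prop:circle}
For every $y\gg0$, the path of Hodge frames over the circle $(\be[x+iy],0)$, $0\le x\le1$, represents $\hat C$.
\end{proposition}

\begin{proof}
We first show that the Hodge frames along $\ell_i$ represent $\hat R_{s_i}$. Near $t_i$ we make the base change $t=t_i+\tau^2$ in the family $X_{(t,\eta_0)}$. The new total space has one ordinary double point. By \cite{A}, a small resolution $\Y$ of it is a smooth proper family over the $\tau$-disc. Its central fibre $Y_0$ is the minimal resolution of the nodal surface $X_{(t_i,\eta_0)}$.

The exceptional set has codimension two in $\Y$. So the forms $\omega_{(t,\eta_0)}(P)$ extend to holomorphic relative $2$-forms on $\Y$. For $P\ne0$, the restriction $\omega$ of this form to $Y_0$ is not zero, and hence
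\[
\int_{Y_0}\re\omega\wedge\re\omega=\frac12\int_{Y_0}\omega\wedge\bar\omega>0 .
\]
The $\kappa_l$ are continuous and linearly independent on all of $B$. It follows that the classes $u_1,\dots,u_b$ extend continuously to $\tau=0$, where they still form a basis of a positive definite subspace of $W^\perp$. Thus the Hodge frame extends to a continuous map $e(\tau)$ from the whole $\tau$-disc to $\E$.

By the Picard--Lefschetz formula, $e(-\tau)=R_{s_i}e(\tau)$. In particular $e(0)\in\E_{s_i}$. The small circle around $t_i$ corresponds to a half circle in the $\tau$-disc, and we deform this half circle into a diameter. The path of Hodge frames along $\ell_i$ then becomes a path $\gamma$ ending at $e(0)$, followed by the reverse of $R_{s_i}\gamma$. So it represents $\hat R_{s_i}$.

By (R2), the Hodge frames along the circle $|t|=\delta$, $\eta=\eta_0$ represent $\hat R_{s_\mu}\cdots\hat R_{s_1}$. Inside $B^*$ we can move this circle to $\eta=0$ and then shrink it. The statement follows from (R1).
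\end{proof}

\section{The spin number and the exponents}

Put $\alpha:=(q_1-1,\dots,q_r-1)\in\RR^r$. We now determine the lifted Coxeter element of an arbitrary singularity.

\begin{theorem}\label{thm:lift}
There is a frame $e\in\E$ with $T_s^{-1}e=e\,D(\alpha)$ such that $\hat C$ is represented by the path
\[
e^{-xN}\,e\,D(x\alpha),\qquad 0\le x\le1 .
\]
\end{theorem}

\begin{proof}
For $l=1,\dots,b$, put $a_l:=\alpha_j$ if $l\in\{2j-1,2j\}$ with $j\le r$, and $a_l:=0$ if $l>2r$. Define
\[
\bar u_l(z):=\re\bigl(\be[a_lx]\,e^{-zN}v(Q_l)\bigr)\in H .
\]

a) We first show that these vectors define a frame. For $l\le2r$, the vector $\bar u_l(z)$ lies in $H_{\ne1}\subset W^\perp$. For $l>2r$, it lies in $W^\perp$ by Lemma~\ref{lem:onto}, since $\varepsilon_0(Q_l)=0$ and $N$ vanishes on $W$. The vectors $\be[a_lx]v(Q_l)$ of $F_\infty$ are linearly independent over $\RR$. By Proposition~\ref{prop:limit}~(ii) and Lemma~\ref{lem:linear}~(ii),
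\[
\bar e(z):=\bigl(p(\bar u_1(z)),\dots,p(\bar u_b(z))\bigr)
\]
is a frame for $y\gg0$. From the definition and Lemma~\ref{lem:linear}~(iii) we get
\begin{equation}\label{eq:model}
\bar e(x+iy)=e^{-xN}\,\bar e(iy)\,D(x\alpha),\qquad T_s^{-1}\bar e(iy)=\bar e(iy)\,D(\alpha).
\end{equation}
In particular $\bar e(z+1)=T^{-1}\bar e(z)$.

The entries of the Gram matrix of $\bar e(iy)$ are polynomials in $y$, and this matrix is positive definite for $y\gg0$. Its determinant is therefore bounded below by a positive constant. So there is an integer $n$ such that its smallest eigenvalue is at least $y^{-n}$ for $y\gg0$. By \eqref{eq:model}, the Gram matrix of $\bar e(x+iy)$ has the same eigenvalues.

b) We next compare $\bar e(z)$ with the Hodge frame $e(z)$ over $(\be[z],0)$. Fix a norm on $H$ and let $0\le x\le1$. By \eqref{eq:kappa} we have $\kappa_l(t,0)=Q_l-g_l(t)$ with $g_l(t)\in G\subset\P^0$. The polynomial $g_l(t)$ is bounded for all $l$. For $l>2r$ we have $g_l(t)=O(|t|)$ by Proposition~\ref{prop:limit}~(iv).

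For $P$ in a bounded subset of $\P^0$, Proposition~\ref{prop:limit}~(i) shows that $\omega(P;z)$ grows at most like a power of $y$. Recall that $|t|=e^{-2\pi y}$ and that $a_l<0$ for $l\le2r$. Hence $|t|^{-a_l}\omega(g_l(t);z)$ decreases exponentially in $y$ for every $l$. Applying Proposition~\ref{prop:limit}~(i) to $Q_l$, we obtain
\begin{equation}\label{eq:error}
|t|^{-a_l}u_l(z)=\bar u_l(z)+O(e^{-c'y}),\qquad l=1,\dots,b,
\end{equation}
with a constant $c'>0$ and uniformly in $x$.

c) Let $e'(z)$ be the frame obtained from $e(z)$ by multiplying the $l$-th vector by the positive number $|t|^{-a_l}$, which does not depend on $x$. By Proposition~\ref{prop:circle} and (R1), the path $e'(x+iy)$, $0\le x\le1$, represents $\hat C$. Consider the $b$-tuples
\[
e_\tau(z):=(1-\tau)\,e'(z)+\tau\,\bar e(z),\qquad 0\le\tau\le1 .
\]
The vectors of $\bar e(z)$ grow at most like a power of $y$. So by \eqref{eq:error} the difference of the Gram matrices of $e_\tau(z)$ and $\bar e(z)$ decreases exponentially in $y$. By the bound in a), all $e_\tau(z)$ are frames once $y$ is large enough. Moreover $e_\tau(1+iy)=T^{-1}e_\tau(iy)$. By (R1), the path $\bar e(x+iy)$, $0\le x\le1$, lies in $\E$ and represents $\hat C$. In view of \eqref{eq:model}, the frame $e:=\bar e(iy)$ has the required properties.
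\end{proof}

\begin{definition}
Let $d$ be a positive integer with $T^d=1$ on $V$. We denote by $\Delta_d(f)$ the spin number of the sequence $s_1,\dots,s_\mu$ repeated $d$ times. Thus $\Delta_d(f)=\hat C^d$.
\end{definition}

If $d$ is the order of the monodromy on $H_2(M,\RR)$, then $\Delta_d(f)$ is the number $\Delta(f)$ of \cite[Definition~2.4]{ME}. It does not depend on the distinguished basis by \cite[Proposition~2.12]{KLMM}.

\begin{remark}\label{rem:orientation}
Suppose that $T^d=1$ on $V$, $b=2$ and $r=1$. Then our orientation has an intrinsic description. The map $p$ identifies $H_{\ne1}$ with $V_{\ne1}\cong H^2(M,\RR)_{\ne1}$, so $N$ vanishes on $H_{\ne1}$. The frame in Theorem~\ref{thm:lift} is then $(\re v_1,\re(iv_1))$, where $v_1$ spans $F^2H^2(M,\CC)_{\ne1}$. So $V$ is oriented by the complex orientation of this line. In all other cases the following theorem is independent of the orientation.
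\end{remark}

We can now prove the conjecture.

\begin{theorem}\label{thm:main}
Let $f:(\CC^3,0)\to(\CC,0)$ have an isolated singularity, and let $d$ be a positive integer such that the $d$-th power of the monodromy acts trivially on $V$. Then the numbers $dq_j$ with $q_j<1$ are integers, and
\[
\Delta_d(f)=d\sum_{q_j<1}(q_j-1)\qquad\mbox{in }\pi_1({\rm SO}(b)).
\]
\end{theorem}

\begin{proof}
By assumption, $N=0$ and $T=T_s$ on $V$. Let $e$ be the frame of Theorem~\ref{thm:lift}. Then $T^{-n}e=e\,D(n\alpha)$ for all integers $n$. For $n=d$ this gives $d\alpha\in\ZZ^r$. The path $e\,D(x\alpha)$, $0\le x\le1$, represents $\hat C$, and its image under $T^{-n}$ is the path $e\,D(x\alpha)$, $n\le x\le n+1$. By (R2), the element $\hat C^d$ is represented by the loop $e\,D(x\alpha)$, $0\le x\le d$. The class of this loop is $d\alpha_1+\dots+d\alpha_r$.
\end{proof}

\section{Spin numbers for singularities which are not weighted homogeneous}

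Let $f(x_1,\dots,x_n)$ be convenient and non-degenerate with respect to its Newton boundary. Let $\nu$ be the function on $\RR_{\ge0}^n$ which is homogeneous of degree one and equal to $1$ on the Newton boundary. By a theorem of M.~Saito \cite{Sa}, the exponents smaller than $1$ are the values $\nu(a)<1$ at the points $a\in\ZZ_{>0}^n$. So Theorem~\ref{thm:main} gives the following counterpart of the lattice point formula of \cite[Theorem~1.4]{ME}.

\begin{corollary}
Let $f(x_1,x_2,x_3)$ be convenient and non-degenerate, and let $T^d=1$ on $V$. Then
\[
\Delta_d(f)=-d\sum_{a\in\ZZ_{>0}^3,\ \nu(a)<1}\bigl(1-\nu(a)\bigr).
\]
\end{corollary}

A diffeomorphism is called {\em exotic} if it is topologically but not smoothly isotopic to the identity. Let $h$ be the geometric monodromy of $f$, which is the identity near $\partial M$. The following statement is proved in \cite[Corollary~1.8]{ME} under the hypothesis that $\Delta(f)$ is odd. By Theorem~\ref{thm:main}, this hypothesis can be read off from the exponents.

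\begin{corollary}\label{cor:exotic}
Assume that the monodromy of $f$ has finite order $d$ on $H_2(M,\RR)$, that $b_1(\partial M)=0$, and that the integer $d\sum_{q_j<1}(1-q_j)$ is odd. Then $M$ embeds in infinitely many pairwise non-homeomorphic simply connected surfaces of general type in such a way that the extension of $h^d$ by the identity is exotic.
\end{corollary}

We apply this to suspensions of the plane curve singularities
\[
g_n(x_1,x_2):=x_1^3+x_1^2x_2^3+x_2^n,\qquad n\ge10,\quad 3\nmid n .
\]

\begin{lemma}\label{lem:curve}
{\rm (i)} The Milnor number of $g_n$ is $n+7$. Its exponents smaller than $1$ are
\[
\frac49,\quad\frac79,\quad\frac89,\quad\mbox{and}\quad\frac12+\frac{j}{2n}\quad(0<j<n,\ j\mbox{ odd}).
\]

{\rm (ii)} The monodromy of $g_n$ has finite order.

{\rm (iii)} For $a\ge2$, the exponents of $g_n+x_3^a$ are not those of a weighted homogeneous singularity.
\end{lemma}

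\begin{proof}
The Newton boundary has the vertices $(3,0)$, $(2,3)$ and $(0,n)$, and both face polynomials are binomials. So $g_n$ is non-degenerate, and its Milnor number is the Newton number $(9+2n)-(3+n)+1$. The lattice points with positive coordinates below the boundary are $(1,1)$, $(2,1)$, $(2,2)$ and the points $(1,l)$ with $2\le l<(n+3)/2$. The values of $\nu$ at these points are $4/9$, $7/9$, $8/9$ and $1/2+(2l-3)/(2n)$. This proves (i).

The exponents $\beta$ of $g_n$ are symmetric about $1$. Since $3\nmid n$, statement (i) shows that all eigenvalues other than $1$ are simple. For a plane curve singularity, the Jordan blocks for the eigenvalue $1$ have size one \cite{St}. This proves (ii).

For (iii), consider the difference
\[
\frac{q_\mu-q_1}{12}-\frac1\mu\sum_{j=1}^\mu\Bigl(q_j-\frac{q_1+q_\mu}{2}\Bigr)^2 ,
\]
which is defined for a singularity in any number of variables. It vanishes in the weighted homogeneous case by the variance formula of C.~Hertling \cite{H} and A.~Dimca \cite{D}. The exponents of $g_n+x_3^a$ are the sums $\beta+l/a$ with $0<l<a$ (see \cite{SS}). Hence the difference is the same for $g_n+x_3^a$ as for $g_n$. By (i) we have
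\[
\sum_\beta(\beta-1)^2=\frac{20}{27}+\frac{n^2-1}{12n}.
\]
So $n+7$ times the difference is
\[
\frac{5(n+7)}{54}-\frac{20}{27}-\frac{n^2-1}{12n}=\frac{(n-1)(n-9)}{108\,n}\ne0 .\qedhere
\]
\end{proof}

The exponents are constant in $\mu$-constant families \cite{V}. So the singularities in the next theorem cannot be reached from Theorem~\ref{thm:ME} by such a deformation.

\begin{theorem}\label{thm:examples}
Let $n\ge10$ be an integer with $3\nmid n$.

{\rm (i)} For $f=g_n+x_3^2$ one has $d=18n$, $b=2$ and $\Delta(f)=-n$.

{\rm (ii)} Let $n=6l\pm1$. For $f=g_n+x_3^3$ one has $d=9n$, $b=2l+2$ and
\[
\Delta(f)\equiv\frac{n^2-1}{8}\pmod 2 .
\]

The conclusion of Corollary~\ref{cor:exotic} holds in case {\rm (i)} if $n$ is odd, and in case {\rm (ii)} if $n\equiv\pm3\pmod8$.
\end{theorem}

\begin{proof}
The monodromy of $g_n+x_3^a$ is the tensor product of those of $g_n$ and $x_3^a$. By Lemma~\ref{lem:curve} it has finite order.

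In case (i), the eigenvalues are $-1$, the primitive $18$-th roots of unity and the numbers $\be[\pm j/(2n)]$ with $j$ odd and $0<j<n$. In case (ii), they are the primitive $9$-th roots of unity and the products of a primitive third root of unity with an $n$-th root of unity. This gives the values of $d$. In both cases $1$ is not an eigenvalue, so $b_1(\partial M)=0$. The last $b-2r$ vectors of the frame in Theorem~\ref{thm:lift} are fixed by $T_s$, so $b=2r$.

In case (i), the only exponent smaller than $1$ is $17/18$. Theorem~\ref{thm:main} yields $\Delta(f)=-n$.

In case (ii), the exponents smaller than $1$ are $7/9$ and $5/6+j/(2n)$ for $j=1,3,\dots,2l-1$. Therefore $r=l+1$ and
\[
d\sum_{q_j<1}(1-q_j)=9n\left(\frac29+\frac l6-\frac{l^2}{2n}\right)=2n+\frac{n^2-1}{8}.
\]
This number is odd exactly when $n\equiv\pm3\pmod8$.
\end{proof}

\end{document}
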